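\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A.1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Zhat}{\widehat{\mathcal{Z}}}
\newcommand{\What}{\widehat{W}}
\newcommand{\Qtild}{\widetilde{Q}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the SRPT diffusion limit]{A short proof of the diffusion limit for shortest remaining processing time queues under nonstandard spatial scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Puha's heavy traffic limit theorem for a single server queue under shortest remaining processing time (SRPT) scheduling, with renewal arrivals and rapidly varying processing time tails. The theorem says that the diffusion scaled queue length, multiplied by a factor determined by the tail, converges jointly with the diffusion scaled workload to one reflected Brownian motion. We dominate a weighted count of the jobs below each level by a Lindley recursion, bound the maximum of that recursion by expanding a cube, and integrate over the level. The argument needs no rate of convergence condition on the scale factor, so it also yields the measure valued limit obtained by Ji and Puha.
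\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of jobs in a heavily loaded $GI/GI/1$ queue whose server always works, with preemption, on the job closest to completion. This rule is called shortest remaining processing time (SRPT).

Schrage \cite{Sch} proved that SRPT minimizes the queue length at all times. How small the minimum is in heavy traffic depends on the tail of the processing time distribution, as the fluid limits of Down, Gromoll and Puha \cite{DGP} and the steady state asymptotics of Lin, Wierman and Zwart \cite{LWZ} indicate. Gromoll, Kruk and Puha \cite{GKP} showed that, when the support is unbounded, the queue length vanishes under diffusion scaling although the workload does not. For rapidly varying tails, Puha \cite[Theorem 3.1]{Puha} found the factor $c^r$ that separates the two: under a rate of convergence condition on $c^r$, the scaled queue length multiplied by $c^r$ has the same limit as the scaled workload.

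Banerjee, Budhiraja and Puha \cite{BBP} then treated regularly varying tails, for which this state space collapse fails. Ji and Puha \cite{JP} returned to rapid variation, removed the rate condition and proved a measure valued limit theorem. They also pointed out a gap in the treatment of very small jobs in \cite{Puha}. They closed it by adapting the methods of \cite{BBP}, where small jobs are controlled through excursion decompositions and couplings of SRPT queues. Theirs is the only complete proof that we know of.

Here we give a direct proof. The one step that requires work is to show that jobs much smaller than $c^r$ are few. For a level $x$, give each job of size $y\le x$ the weight $y+\eta$, where $\eta>0$ is small enough to keep the total weight subcritical. Because of $\eta$, the total weight controls the number of these jobs as well as their work, however small they are. It is dominated by a Lindley recursion, and a cubic drift inequality bounds the maximum of the recursion with constants that do not depend on $x$. One integration over $x$ completes the estimate. No excursion analysis, busy period asymptotics or limit theorems for truncated processes are needed. Apart from textbook probability, the only result that we quote is the classical diffusion limit for the workload, which does not involve SRPT.

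Several ingredients are borrowed. The scaling, and the separate treatment of large and small jobs, come from \cite{Puha}. Lemma \ref{lem:path} is a weighted, discrete time form of the truncated workload inequality in \cite{GKP,Puha}; comparison of truncated workloads with reflected processes is also central to \cite{BBP}. Counting jobs by integrating truncated workloads against $x^{-2}\,dx$ appears in \cite{BBP} and, as the identity now called WINE, in Scully, Grosof and Harchol-Balter \cite{SGH}. Taking powers of Lindley's recursion \cite{Lin} is an old device; see Kingman \cite{King}. Our contribution is the added weight $\eta$ and the combination of these ideas into a single estimate that covers every level.

Section \ref{sec:model} describes the model. Section \ref{sec:main} states the result, Theorem \ref{thm:main}, and deduces Puha's theorem under its original hypotheses as Corollary \ref{cor:puha}. The proof occupies Sections \ref{sec:proof} and \ref{sec:verify} and the Appendix.

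\subsection{Notation}

We write $y^+=\max(y,0)$, $\chi(y)=y$ and $\la f,\zeta\ra=\int f\,d\zeta$. The unit atom at $y$ is $\delta_y$. The symbol $\Rightarrow$ denotes convergence in distribution, in the Skorohod $J_1$-topology in the case of processes. For a real valued process $X$, set $\|X\|_T=\sup_{0\le t\le T}|X(t)|$. Then $X^r(\cdot)\Rightarrow0$ means that $\|X^r\|_T\to0$ in probability for every $T$.

\section{The model and its state descriptor}\label{sec:model}

Jobs arrive according to a delayed renewal process $E(\cdot)$ with $E(0)=0$. The time between the arrivals of jobs $k$ and $k+1$ is $\tau_k$. Thus $\tau_1,\tau_2,\dots$ are i.i.d., and they have finite mean and variance. The processing times $v_1,v_2,\dots$ are independent of the arrivals, and are i.i.d.\ copies of a positive random variable $v$ with continuous distribution function $F$ and finite standard deviation $\sigma_s$. The tail $\Fbar=1-F$ is positive and rapidly varying:
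\begin{equation}\label{eq:rv}
\lim_{x\to\infty}\Fbar(bx)/\Fbar(x)=0\qquad\text{for all }b>1.
\end{equation}
Finitely many jobs are present at time zero. As usual, the initial state is independent of the arrivals and their processing times; this is used only in the classical limit \eqref{eq:W}.

The \emph{size} of a job is its remaining processing time. Whenever the system is nonempty, one job of smallest size is served at rate one, and it departs when its size reaches zero. The state $\sZ(t)$ is the measure on $(0,\infty)$ with a unit atom at the size of each job present at time $t$. The queue length and the workload are
\[
Q(t)=\la1,\sZ(t)\ra\qquad\text{and}\qquad W(t)=\la\chi,\sZ(t)\ra.
\]

As in \cite{Puha}, for $x,y\ge0$ let
\[
S(x)=\frac1{\E[v1_{\{v>x\}}]}\qquad\text{and}\qquad S^{-1}(y)=\inf\{x\ge0:S(x)>y\}.
\]
The function $S$ is continuous, nondecreasing and unbounded. Hence $S(S^{-1}(y))=y$ for $y\ge S(0)$, and $S^{-1}(y)\to\infty$ as $y\to\infty$. We need three standard consequences of \eqref{eq:rv}; compare \cite{BGT}.

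\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(i)] For each $b>1$, $S(x)/S(bx)\to0$ as $x\to\infty$.
\item[(ii)] $S(x)\,\E[(v-x)^+]\to0$ as $x\to\infty$.
\item[(iii)] There is $C_0<\infty$ such that $S(x)/S(y)\le C_0(x/y)^6$ for $1\le x\le y$. In particular, $y^6\le C_0S(y)/S(1)$ for $y\ge1$, and $\E[v^3]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1/S(x)=x\Fbar(x)+\int_x^\infty\Fbar(y)\,dy$, a change of variables gives $S(x)/S(bx)\le b\sup_{y\ge x}\Fbar(by)/\Fbar(y)$, and (i) follows.

For $b>1$, we have $(v-x)^+\le(b-1)v1_{\{v>x\}}+v1_{\{v>bx\}}$. So the quantity in (ii) is at most $b-1+S(x)/S(bx)$. Let $x\to\infty$ and then $b\downarrow1$.

For (iii), use (i) to choose $x_0\ge1$ with $S(2x)\ge2^6S(x)$ for $x\ge x_0$. If $x\ge1$ and $y\ge x_0x$, repeated doubling from $x_0x$ gives $S(y)\ge(y/(2x_0x))^6S(x)$. If $x\le y<x_0x$, the same bound holds by monotonicity. The moment is finite because $\Fbar(y)\le1/(yS(y))=O(y^{-7})$.
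\end{proof}

\section{Statement of the main result}\label{sec:main}

Consider a sequence of these queues, indexed by $r\to\infty$, with the same $F$. The $r$th queue has arrival rate $\lambda^r=1/\E[\tau_1^r]$, interarrival standard deviation $\sigma_a^r$ and load $\rho^r=\lambda^r\E[v]$. We impose the heavy traffic conditions of \cite{Puha}. For some finite $\sigma_a$ and $\kappa$,
\begin{equation}\label{eq:ht}
\sigma_a^r\to\sigma_a\qquad\text{and}\qquad r(\rho^r-1)\to\kappa,
\end{equation}
so that $\lambda^r\to\lambda=1/\E[v]$. In addition,
\begin{equation}\label{eq:fclt}
\frac{E^r(r^2\,\cdot)-\lambda^rr^2\,\cdot}{r}\Rightarrow E^*(\cdot),
\end{equation}
where $E^*$ is a driftless Brownian motion with $E^*(0)=0$ and variance $\lambda^3\sigma_a^2$.

Let $c^r=S^{-1}(r)$. After discarding finitely many $r$, we have $c^r>1$ and $S(c^r)=r$. Define
\[
\Zhat^r(t)=\frac{\sZ^r(r^2t)}r,\qquad \What^r(t)=\frac{W^r(r^2t)}r,\qquad \Qtild^r(t)=\frac{c^rQ^r(r^2t)}r,
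\]
and measure how far the job sizes are from $c^r$ by
\[
D^r(t)=\la|\chi-c^r|,\Zhat^r(t)\ra.
\]
Our condition on the initial state is that, for some finite random variable $W_0$,
\begin{equation}\label{eq:init}
\What^r(0)\Rightarrow W_0\qquad\text{and}\qquad D^r(0)\Rightarrow0.
\end{equation}

\begin{theorem}\label{thm:main}
Under \eqref{eq:ht}, \eqref{eq:fclt} and \eqref{eq:init}, as $r\to\infty$, $D^r(\cdot)\Rightarrow0$ and
\begin{equation}\label{eq:main}
(\Qtild^r(\cdot),\What^r(\cdot))\Rightarrow(W^*(\cdot),W^*(\cdot)).
\end{equation}
Here $W^*$ is a reflected Brownian motion with drift $\kappa$, variance $\lambda(\sigma_a^2+\sigma_s^2)$ and initial value distributed as $W_0$.
\end{theorem}

The theorem also gives the measure valued limit of \cite{JP}. Indeed, if $g$ is $1$-Lipschitz and $|g|\le1$, then
\[
\bigl|c^r\la g(\cdot/c^r),\Zhat^r(t)\ra-g(1)\What^r(t)\bigr|\le2D^r(t).
\]
So the measure valued process obtained from $\Zhat^r(\cdot)$ by multiplying masses by $c^r$ and dividing sizes by $c^r$ converges in distribution to $W^*(\cdot)\delta_1$.

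The next statement is Theorem 3.1 of \cite{Puha}. For $\varepsilon>0$, let $l_\varepsilon^r=S^{-1}(r(c^r)^{-2-\varepsilon})$ and $u_\varepsilon^r=S^{-1}(r(c^r)^{2+\varepsilon})$.

\begin{corollary}\label{cor:puha}
Suppose that \eqref{eq:ht} and \eqref{eq:fclt} hold and that, for some $b>1$,
\begin{equation}\label{eq:rate}
\lim_{y\to\infty}\Bigl(\frac{S^{-1}(by)}{S^{-1}(y)}-1\Bigr)\ln S^{-1}(y)=0.
\end{equation}
Suppose also that $(\What^r(0),\Qtild^r(0))\Rightarrow(W_0,W_0)$ for a finite random variable $W_0$, and that for all $\varepsilon>0$,
\begin{equation}\label{eq:puhainit}
c^r\la(1\vee\chi)1_{[0,l_\varepsilon^r]},\Zhat^r(0)\ra\Rightarrow0
\qquad\text{and}\qquad
\la\chi1_{(u_\varepsilon^r,\infty)},\Zhat^r(0)\ra\Rightarrow0.
\end{equation}
Then \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
We need only check that $D^r(0)\Rightarrow0$. Write $c=c^r$ and $u=u_1^r=S^{-1}(rc^3)$. First, $u/c\to1$. This is a case of a theorem of Bojani\'c and Seneta \cite[Theorem 2.3.3]{BGT}, and can be seen directly. Let $\theta_r\to0$ be the supremum over $y\ge r$ of the expression in \eqref{eq:rate}. For $y\ge r$, multiplying $y$ by $b$ increases $\ln S^{-1}(y)$ by at most $\theta_r/\ln c$. Hence
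\[
0\le\ln(u/c)\le\lceil3\ln c/\ln b\rceil\,\theta_r/\ln c\to0.
\]
Next, $|y-c|=c-y+2(y-c)^+$ and $(y-c)^+\le u-c+y1_{\{y>u\}}$. Therefore
\[
D^r(0)\le\Qtild^r(0)-\What^r(0)+2(u/c-1)\Qtild^r(0)+2\la\chi1_{(u,\infty)},\Zhat^r(0)\ra\Rightarrow0.\qedhere
\]
\end{proof}

The first limit in \eqref{eq:puhainit} was not used, and \eqref{eq:rate} served only to translate the initial condition.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on, the hypotheses of Theorem \ref{thm:main} are in force. The proof rests on three facts. The first is the heavy traffic limit for the workload of any nonidling single server queue \cite{IW}: under \eqref{eq:ht}, \eqref{eq:fclt} and $\What^r(0)\Rightarrow W_0$,
\begin{equation}\label{eq:W}
\What^r(\cdot)\Rightarrow W^*(\cdot).
\end{equation}
The other two are proved in Section \ref{sec:verify}. They are
\begin{equation}\label{eq:above}
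\la(\chi-c^r)^+,\Zhat^r(\cdot)\ra\Rightarrow0
\end{equation}
and, for each $a\in(0,1)$,
\begin{equation}\label{eq:below}
\bigl(\Qtild^r(\cdot)-a^{-1}\What^r(\cdot)\bigr)^+\Rightarrow0.
\end{equation}
Informally, \eqref{eq:above} says that job sizes do not exceed $c^r$ by much, and \eqref{eq:below} says that the average size is at least $ac^r$. Together they force the sizes to concentrate at $c^r$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|y-c^r|=c^r-y+2(y-c^r)^+$, for each $a\in(0,1)$,
\[
0\le D^r\le(a^{-1}-1)\What^r+\bigl(\Qtild^r-a^{-1}\What^r\bigr)^++2\la(\chi-c^r)^+,\Zhat^r\ra.
\]
By \eqref{eq:above} and \eqref{eq:below}, for all $T,\delta>0$,
\[
\limsup_{r\to\infty}\P(\|D^r\|_T>\delta)\le\limsup_{r\to\infty}\P\bigl((a^{-1}-1)\|\What^r\|_T>\delta/2\bigr).
\]
By \eqref{eq:W}, the variables $\|\What^r\|_T$ are tight, so the right side tends to zero as $a\uparrow1$. Thus $D^r(\cdot)\Rightarrow0$. Since $|\Qtild^r-\What^r|\le D^r$, \eqref{eq:main} follows from \eqref{eq:W}.
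\end{proof}

\section{Verification of \eqref{eq:above} and \eqref{eq:below}}\label{sec:verify}

Fix $T>0$, and let
\[
n^r=\lceil(\lambda T+1)r^2\rceil\qquad\text{and}\qquad\Omega^r=\{E^r(r^2T)\le n^r\}.
\]
By \eqref{eq:fclt}, $\P(\Omega^r)\to1$, so it suffices to bound our processes on $\Omega^r$.

\subsection{Work in excess of $c^r$}

\begin{lemma}\label{lem:above}
As $r\to\infty$, $\|\la(\chi-c^r)^+,\Zhat^r(\cdot)\ra\|_T\to0$ in probability.
\end{lemma}

\begin{proof}
Sizes never increase. So on $\Omega^r$, for all $t\le T$,
\[
\la(\chi-c^r)^+,\Zhat^r(t)\ra\le D^r(0)+\frac1r\sum_{k=1}^{n^r}(v_k-c^r)^+.
\]
Because $r=S(c^r)$, the last term has mean $(n^r/r^2)\,S(c^r)\,\E[(v-c^r)^+]$. This tends to zero by Lemma \ref{lem:S}(ii).
\end{proof}

\subsection{Jobs smaller than $c^r$}

It remains to prove the following.

\begin{lemma}\label{lem:below}
For each $a\in(0,1)$, as $r\to\infty$, $\|(\Qtild^r-a^{-1}\What^r)^+\|_T\to0$ in probability.
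\end{lemma}

We begin with a deterministic statement about a single queue. It is the only place where the SRPT rule is used.

\begin{lemma}\label{lem:path}
Let $x,\eta>0$ and $f(y)=(y+\eta)1_{(0,x]}(y)$. Set $L_0=0$ and
\[
L_k=(L_{k-1}+f(v_k)-\tau_k)^+,\qquad k\ge1.
\]
Then, whenever $E(t)\le n$,
\[
\la f,\sZ(t)\ra\le\la f,\sZ(0)\ra+2f(x)+\max_{0\le k\le n}L_k.
\]
\end{lemma}

\begin{proof}
Let $Y(t)=\la f,\sZ(t)\ra$ and $X(t)=(Y(t)-f(x))^+$. Suppose that no job arrives in $(s,t]$. We claim that
\begin{equation}\label{eq:drain}
X(t)\le\bigl(X(s)-(t-s)\bigr)^+.
\end{equation}
If $Y>0$ throughout $[s,t]$, then only jobs of size at most $x$ are served during this interval. Their total work falls by $t-s$ and their number does not rise. Hence $Y(t)\le Y(s)-(t-s)$, which gives \eqref{eq:drain}. Otherwise, at some time $s'\in[s,t]$, no job has size at most $x$. Without arrivals there is no preemption, so at most one of the jobs present at time $t$ has received service since $s'$. Hence $Y(t)\le f(x)$ and $X(t)=0$. This proves the claim.

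Let $X_k$ be the value of $X$ at the arrival time of job $k$, before that job is added. (Simultaneous arrivals, if any, are added one at a time.) Adding job $k$ raises $X$ by at most $f(v_k)$. So \eqref{eq:drain} gives
\[
X_1\le Y(0)\qquad\text{and}\qquad X_{k+1}\le(X_k+f(v_k)-\tau_k)^+.
\]
By induction, $X_k\le Y(0)+L_{k-1}$. If $E(t)=k\ge1$, then $X(t)\le X_k+f(v_k)\le Y(0)+L_{k-1}+f(x)$. If $E(t)=0$, then $X(t)\le Y(0)$. Since $Y\le X+f(x)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:below}]
Let $l=ac^r$ and $\epsilon_r=(S(l)/r)^{1/3}$. Since $r=S(c^r)$, Lemma \ref{lem:S}(i) gives $\epsilon_r\to0$. Take $r$ so large that $l\ge1$. Below, $C$ denotes a finite constant that may change from line to line, but does not depend on $r$, $x$ or $y$.

\smallskip
\emph{Step 1: one level.} For $x\in[1,l]$, let
\[
f_x(y)=\Bigl(y+\frac1{2S(x)}\Bigr)1_{(0,x]}(y).
\]
Apply Lemma \ref{lem:path} to the $r$th queue with $f=f_x$, and put $M_x=2f_x(x)+\max_{k\le n^r}L_k$. On $\Omega^r$, for all $x\in[1,l]$ and $t\le r^2T$,
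\begin{equation}\label{eq:level}
\la f_x,\sZ^r(t)\ra\le\la f_x,\sZ^r(0)\ra+M_x.
\end{equation}
The increments $\xi_k=f_x(v_k)-\tau_k^r$ are i.i.d. By \eqref{eq:ht}, $S(x)|\rho^r-1|\le\epsilon_r^3\,r|\rho^r-1|\to0$. So for all large $r$ and all $x\in[1,l]$,
\[
\E[\xi_1]\le\E[v]-\frac1{S(x)}+\frac1{2S(x)}-\frac1{\lambda^r}
=\frac{\rho^r-1}{\lambda^r}-\frac1{2S(x)}\le-\frac1{4S(x)}.
\]
Moreover $0\le f_x(v)\le v+1/(2S(1))$, so \eqref{eq:ht} and $\E[v^3]<\infty$ give $\E[\xi_1^2]\le C$ and $\E[(\xi_1^+)^3]\le C$. Proposition A.1 in the Appendix now yields $\E[\max_{k\le n^r}L_k]\le C(r^2S(x))^{1/3}$. By Lemma \ref{lem:S}(iii), we also have $f_x(x)\le Cx\le CS(x)^{1/3}$. Using Lemma \ref{lem:S}(iii) once more,
\begin{equation}\label{eq:M}
\E[M_x]\le C(r^2S(x))^{1/3}=Cr\epsilon_r\Bigl(\frac{S(x)}{S(l)}\Bigr)^{1/3}\le Cr\epsilon_r\frac{x^2}{l^2}.
\end{equation}

\smallskip
\emph{Step 2: integration over the level.} Set
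\[
h(y)=2S(1)f_1(y)+\int_1^lf_x(y)\,\frac{dx}{x^2}
\qquad\text{and}\qquad
R^r=2S(1)M_1+\int_1^lM_x\,\frac{dx}{x^2}.
\]
By \eqref{eq:M} and Tonelli's theorem, $\E[R^r]\le Cr\epsilon_r/l$. Also,
\begin{equation}\label{eq:h}
1-y/l\le h(y)\le C1_{(0,l]}(y),\qquad y>0.
\end{equation}
Indeed, $h(y)=0$ for $y>l$. For $y\le1$, the first term of $h(y)$ is at least $1$. For $1<y\le l$, the second term is at least $y\int_y^lx^{-2}\,dx=1-y/l$. For the upper bound, the first term is at most $2S(1)+1$, and the second is at most $(y+1/(2S(1)))/(y\vee1)\le C$.

Integrating \eqref{eq:level} and using \eqref{eq:h}, we find that on $\Omega^r$, for all $t\le r^2T$,
\[
Q^r(t)-\frac{W^r(t)}l\le\la h,\sZ^r(t)\ra\le\la h,\sZ^r(0)\ra+R^r\le C\la1_{(0,l]},\sZ^r(0)\ra+R^r.
\]
Multiply by $c^r/r$, and note that $c^r\le|y-c^r|/(1-a)$ for $y\le l$. This shows that on $\Omega^r$,
\[
\bigl\|(\Qtild^r-a^{-1}\What^r)^+\bigr\|_T\le\frac{C\,D^r(0)}{1-a}+\frac{c^rR^r}r.
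\]
The first term tends to zero in probability by \eqref{eq:init}. The second is nonnegative and has mean at most $C\epsilon_r/a\to0$.
\end{proof}

Since $T$ was arbitrary, Lemmas \ref{lem:above} and \ref{lem:below} give \eqref{eq:above} and \eqref{eq:below}.

\section*{Appendix: The maximum of a Lindley recursion}

The following bound asks for a third moment of the positive part only. This is why two moments suffice for the interarrival times.

\begin{propA}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with $\E[\xi_1]\le-\mu<0$, $\E[\xi_1^2]\le\beta$ and $\E[(\xi_1^+)^3]\le\gamma$. Let $L_0=0$, $L_k=(L_{k-1}+\xi_k)^+$ and $K=\beta^2/\mu+\gamma$. Then, for all $n\ge1$,
\[
\E\Bigl[\max_{0\le k\le n}L_k\Bigr]\le\tfrac32(nK)^{1/3}.
\]
\end{propA}

\begin{proof}
For $w\ge0$ and $z\in\R$,
\[
((w+z)^+)^3\le w^3+3w^2z+3wz^2+(z^+)^3.
\]
For $z\ge0$ this is an equality. For $z<0$ the right side equals $(w+z)^3-z^3$, which is nonnegative and exceeds $(w+z)^3$. Taking expectations and maximizing a quadratic in $w$,
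\[
\E[((w+\xi_1)^+)^3]\le w^3-3\mu w^2+3\beta w+\gamma\le w^3+K.
\]
Hence $L_k^3+(n-k)K$, $0\le k\le n$, is a nonnegative supermartingale with initial value $nK$. The maximal inequality for such processes gives $\P(\max_{k\le n}L_k\ge y)\le\min(1,nK/y^3)$. Integrating over $y>0$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} S. Banerjee, A. Budhiraja and A. L. Puha (2022). Heavy traffic scaling limits for shortest remaining processing time queues with heavy tailed processing time distributions. \emph{Ann. Appl. Probab.} \textbf{32} 2587--2651.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). \emph{Regular Variation}. Cambridge Univ. Press.

\bibitem{DGP} D. G. Down, H. C. Gromoll and A. L. Puha (2009). Fluid limits for shortest remaining processing time queues. \emph{Math. Oper. Res.} \textbf{34} 880--911.

\bibitem{GKP} H. C. Gromoll, \L. Kruk and A. L. Puha (2011). Diffusion limits for shortest remaining processing time queues. \emph{Stoch. Syst.} \textbf{1} 1--16.

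\bibitem{IW} D. L. Iglehart and W. Whitt (1970). Multiple channel queues in heavy traffic. I, II. \emph{Adv. in Appl. Probab.} \textbf{2} 150--177, 355--369.

\bibitem{JP} C. Ji and A. L. Puha (2023). Heavy traffic scaling limits for shortest remaining processing time queues with light tailed processing time distributions. arXiv:2311.02680.

\bibitem{King} J. F. C. Kingman (1962). Some inequalities for the queue $GI/G/1$. \emph{Biometrika} \textbf{49} 315--324.

\bibitem{LWZ} M. Lin, A. Wierman and B. Zwart (2011). Heavy-traffic analysis of mean response time under shortest remaining processing time. \emph{Performance Evaluation} \textbf{68} 955--966.

\bibitem{Lin} D. V. Lindley (1952). The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} \textbf{48} 277--289.

\bibitem{Puha} A. L. Puha (2015). Diffusion limits for shortest remaining processing time queues under nonstandard spatial scaling. \emph{Ann. Appl. Probab.} \textbf{25} 3381--3404.

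\bibitem{Sch} L. Schrage (1968). A proof of the optimality of the shortest remaining processing time discipline. \emph{Oper. Res.} \textbf{16} 687--690.

\bibitem{SGH} Z. Scully, I. Grosof and M. Harchol-Balter (2020). The Gittins policy is nearly optimal in the $M/G/k$ under extremely general conditions. \emph{Proc. ACM Meas. Anal. Comput. Syst.} \textbf{4}, Article 43.

\end{thebibliography}

\end{document}
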